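\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal C}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\Box$\par\bigbreak}

\begin{document}

\title{\Large\bf Almost small knots in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study links in a compact oriented 3-manifold by placing them in a Heegaard handlebody and twisting along its discs. We prove that every link is homotopic to one with a geometric and an algebraic smallness property. Geometrically, every closed essential surface in its exterior carries a meridian. Algebraically, if the manifold is closed, irreducible and non-Haken, the traces of the meridians determine an $\SL$-character of the link group up to finite ambiguity, in every characteristic. In particular, every homotopy class in such a manifold contains a knot with one-dimensional character variety. The existence of one such knot was predicted by the small knot conjecture of Lopez.
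\end{abstract}

\section{Introduction}

One way to pass from knot theory in $S^3$ to knot theory in an arbitrary 3-manifold goes through surgery \cite{LR}, and another goes through the handlebodies of a Heegaard splitting. H\"aring-Oldenburg and Lambropoulou \cite{HL} began the second approach by describing isotopy of links in a handlebody. Here we use the handlebody to ask how simple a link in a given 3-manifold can be.

Throughout, $M$ is a compact, connected, oriented 3-manifold with no spheres in its boundary. A closed, connected, orientable surface in $M$ is {\it essential} if it is $\pi_1$-injective, bounds no ball and is not parallel to a boundary component. We call $M$ {\it small} if it contains no essential surface. Handlebodies are small, and a closed manifold is small exactly when it is irreducible and non-Haken. A knot is small if its exterior is. Lopez conjectured that every closed small manifold contains a small knot. Small knots are known in particular classes of manifolds (see \cite{Lo}, \cite{Ma}, \cite{A}, \cite{QW}), but the conjecture is open.

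Smallness is often used through its consequence that the $\SL$-character variety of the knot group is one-dimensional \cite{CCGLS}. Myers \cite{My} showed that every knot in a closed $M$ is homotopic to a hyperbolic one. That gives no such control, since hyperbolic knots can have character varieties of large dimension \cite{CL}. A geometric substitute for smallness was found by Menasco \cite{Me} for alternating links in $S^3$: every closed essential surface in the exterior carries a meridian (see also \cite{O}). We obtain Menasco's property in every manifold and one-dimensionality in every closed small manifold, both in every homotopy class.

\begin{defn}{\rm
A {\it family} of representations of a finitely generated group $G$ consists of algebraically closed fields $k\subset K$, of any characteristic, and a homomorphism $\rho:G\to\SL(K)$. An element $\gamma$ is {\it constant} if $\tr\rho(\gamma)\in k$. A subgroup is constant if all its elements are, and the family is constant if $G$ is. The family is {\it elementary} if $\rho(G)$ preserves a line or a pair of lines in $K^2$.}
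\end{defn}

\noindent The basic example is the generic point of an irreducible variety of representations into $\SL(k)$. An element is then constant precisely when its trace does not vary.

\begin{thm}[Main theorem]
Every non-empty link in $M$ is homotopic to a link $L$ whose exterior $E$ has the following properties.
\begin{itemize}
\item[(a)] Every essential surface in $E$ contains a loop which is freely homotopic in $E$ to a meridian of $L$.
\item[(b)] Let $\rho$ be a family of representations of $\pi_1E$ in which the meridians of $L$ and the groups of the components of $\partial M$ are constant. Then $\rho$ is constant, or is elementary, or sends every meridian to $\pm1$.
\item[(c)] If $M$ is small, every family as in (b) is constant.
\end{itemize}
\end{thm}

\noindent This falls short of the conjecture of Lopez, since $E$ may still contain essential surfaces. It shows that all of them carry meridians, and that the dimension of character varieties cannot obstruct the conjecture.

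The idea of following a path of pants decompositions with large twists, and applying Hatcher's finiteness of boundary slopes \cite{Ha}, comes from Agol's construction of small manifolds \cite{A}. We twist only along curves bounding discs, so that $M$ does not change. The main new step is a Noetherian argument which forces all such curves to be constant at once.

In Section 2 we set up disc systems and tunnels. In Section 3 we prove the version of Hatcher's theorem that we need (Theorem 2). Section 4 contains the Noetherian argument (Theorem 3). In Section 5 we classify the families in which all disc curves are constant (Theorem 4). In Section 6 we prove Theorem 1 and draw its consequences.

\section{Links and disc systems}

Let $M=H\cup_\Sigma V$ be a Heegaard splitting of genus $g\geq4$. Here $H$ is a handlebody and $V$ is a compression body with $\partial V=\Sigma\cup\partial M$. Put $G=\pi_1V$. This is a quotient of $\pi_1\Sigma$.

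\begin{defn}{\rm
A {\it disc curve} is an essential simple closed curve on $\Sigma$ that bounds a disc in $H$. A {\it cut system} is a set of $g$ disjoint disc curves which cut $\Sigma$ into a connected planar surface. A {\it disc system} is a pants decomposition of $\Sigma$ by disc curves. An {\it exchange} passes from one disc system to another by replacing a single curve.}
\end{defn}

\noindent The disc curves normally generate a subgroup $N$ of $G$, with $G/N=\pi_1M$. Any cut system already generates $N$ normally. Every essential simple closed curve in the complement of a cut system is a disc curve.

The Dehn twist $T_c$ along a disc curve $c$ extends to a homeomorphism of $H$ which is homotopic to the identity. A product $\varphi$ of powers of such twists shall be called a {\it twisting}. Twistings preserve disc systems and exchanges, and a link $L\subset H$ is homotopic to $\varphi(L)$.

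\begin{lem}
Any two disc systems differ by a finite sequence of exchanges.
\end{lem}

\begin{pf}
A disc system contains a cut system, dual to the edges outside a maximal tree of the dual graph. Two disc systems containing the same cut system are pants decompositions of the same planar surface, so they are joined by exchanges \cite{HT}. Any two cut systems differ by disc slides \cite{Si}, and the cut systems before and after one slide lie in a common disc system.
\end{pf}

Now let $L_0$ be a link in the interior of $M$. Take a Heegaard splitting of its exterior which separates the tori around $L_0$ from $\partial M$. It provides disjoint arcs $\tau_1,\dots,\tau_t$, the {\it tunnels}, with distinct endpoints on $L_0$, such that a regular neighbourhood $H$ of $L_0\cup\tau_1\cup\dots\cup\tau_t$ is a Heegaard handlebody of genus $t+1$. After stabilizing, $t\geq3$. The discs dual to the edges of this trivalent graph give a disc system $P_0$. In the exterior of $L_0$, each curve of $P_0$ is a meridian or is null-homotopic.

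Let $r_i\in P_0$ be dual to $\tau_i$. The two pants adjacent to $r_i$ form a four-holed sphere, and these $t$ surfaces have disjoint interiors. In the $i$th one choose an essential curve $c_i$ meeting $r_i$ twice. We call $c_i$ the {\it crossing curve} of $\tau_i$. Replacing every $r_i$ by $c_i$ gives a disc system $P_1$. The image of each pants group of $P_0$ in the link group is generated by a meridian. Therefore, in the link group,
\begin{equation}\label{cross}
c_i=m^{\pm1}\,m'^{\pm1}\quad\mbox{up to conjugacy,}
\end{equation}
where $m$ and $m'$ are the meridians at the two ends of $\tau_i$, joined along $\tau_i$.

\section{Twisting and trees}

Trees are simplicial, and groups act on them without inversions. An element or a subgroup is {\it elliptic} if it fixes a vertex. Any other element translates an axis. We use two facts from \cite[I.6.5]{Se}. If $x$, $y$ and $xy$ are elliptic, then so is $\langle x,y\rangle$. A finitely generated group consisting of elliptic elements is elliptic. An action of $G$ shall be called {\it admissible} if the group of each component of $\partial M$ is elliptic.

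The next result is a form of Hatcher's theorem. We give a direct proof, which needs no incompressibility assumptions. It is modelled on the normal surface argument of \cite{JS} and on the skew form of \cite{NZ}.

\begin{thm}[Twisting theorem]
Let $P$ be a pants decomposition of $\Sigma$ and $c$ a simple closed curve on $\Sigma$. For all but finitely many integers $n$ the following holds: in every admissible action of $G$ in which the curves of $T_c^n(P)$ are elliptic, $c$ is elliptic.
\end{thm}

\begin{pf}
Push $c$ into the interior of $V$ and remove an open tubular neighbourhood of it. Call the result $X$, and its new boundary torus $T$. Let $\mu$ be the meridian on $T$, and $\lambda$ the longitude given by $\Sigma$. With suitable orientations, filling $X$ along $\mu+n\lambda$ gives $V$ again, by a homeomorphism which is $T_c^n$ on $\Sigma$ and the identity on $\partial M$. It takes $\lambda$ to a curve homotopic to $c$.

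Split $\Sigma$ into disjoint pants and annuli around the curves of $P$. Fix a triangulation of $X$ in which these pieces are subcomplexes, and fix one boundary circle of each annulus.

Suppose that the statement fails for $n$, and pull back an offending action to $\pi_1X$. The pants and the components of $\partial M$ have elliptic groups. The group $\pi_1T$ translates an axis through a homomorphism $\chi:\pi_1T\to\mathbb Z$ with
\[
\chi(\lambda)\neq0,\qquad \chi(\mu)=-n\,\chi(\lambda).
\]
Map the vertices of the universal cover of $X$ equivariantly to vertices of the tree, as follows.
\begin{itemize}
\item All vertices of a lifted pair of pants, or of a lifted component of $\partial M$, go to one vertex fixed by its stabilizer.
\item The interior vertices of a lifted annulus go to the same vertex as its chosen boundary component.
\item The vertices of a lift of $T$ go to the corresponding axis. This gives them heights $h$, with $h(\gamma v)=h(v)+\chi(\gamma)$.
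\item The remaining orbits of vertices are mapped arbitrarily.
\end{itemize}
Each edge $e$ of $X$ now has a length $\ell(e)$, the distance between the images of the ends of a lift.

In each tetrahedron, two of the three sums of lengths of opposite edges are equal, by the four-point property of trees. Record such a pair of sums. For each triangle of $T$ record also an ordering of its vertices along which $h$ does not decrease. There are only finitely many possible records. So it suffices to show that two values $n$, $n'$ with the same record coincide. We mark the data for $n'$ with primes.

For an edge with ends $i,j$ put $x_{ij}=(\ell(ij),\ell'(ij))\in\mathbb R^2$. For an oriented triangle put
\[
\omega(ijk)=\det(x_{ij},x_{jk})+\det(x_{jk},x_{ki})+\det(x_{ki},x_{ij}).
\]
This changes sign with the orientation. For a tetrahedron with vertices $0,1,2,3$ let
\[
u=x_{01}+x_{23},\qquad v=x_{02}+x_{13},\qquad w=x_{03}+x_{12}.
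\]
The sum of $\omega$ over its boundary faces $(123)$, $(032)$, $(013)$, $(021)$ equals $\det(u,v)+\det(v,w)+\det(w,u)$. This vanishes, because two of $u,v,w$ are equal. Adding over all tetrahedra, we find that the sum of $\omega$ over $\partial X$ is zero.

On the pants and on $\partial M$ all lengths vanish. On an annulus, $\ell$ and $\ell'$ are multiples of the same function with values $0$ and $1$. So only $T$ contributes. Let $0,1,2$ be the recorded ordering of a triangle of $T$. Then $x_{02}=x_{01}+x_{12}$, and so $\omega(012)=-\det(x_{01},x_{12})$. This is $-2$ times the signed area of the image of the triangle under $(h,h')$, and the same is then true for the opposite orientation. The signed areas over $T$ add up to $\pm(\chi(\mu)\chi'(\lambda)-\chi(\lambda)\chi'(\mu))$. Hence $(n-n')\chi(\lambda)\chi'(\lambda)=0$, and $n=n'$.
\end{pf}

\section{Good disc systems}

We begin with three standard facts about families.

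\smallbreak
\noindent{\bf (F1)} The trace of any word in $y_1,\dots,y_s$ is an integer polynomial in the traces of the products $y_{i_1}\cdots y_{i_j}$ with $i_1<\dots<i_j$ \cite{Ho}. For standard generators of a planar surface these products are simple curves. So the group of a planar surface is constant as soon as its simple closed curves are.

\smallbreak
\noindent{\bf (F2)} If $\gamma$ is not constant, the group acts on a tree so that all constant elements are elliptic and $\gamma$ is not. Indeed, let $K_0$ be the field generated over $k$ by the matrix entries. Extend $\tr\rho(\gamma)$ to a transcendence basis of $K_0$. Take minus the degree in this variable, and extend it to a discrete valuation $\nu$ of $K_0$. It is trivial on $k$, and $\nu(\tr\rho(\gamma))<0$. On the tree of $\SL(K_0)$ an element is elliptic exactly when its trace has non-negative valuation, and $\pm1$ acts trivially (see \cite{Se}, \cite{CS}).

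\smallbreak
\noindent{\bf (F3)} If a subgroup $A$ is constant and $\rho(A)$ is irreducible, then the $k$-span $B(A)$ of $\rho(A)$ is a four-dimensional $k$-algebra. Indeed, by Burnside's theorem four elements of $\rho(A)$ form a basis of $M_2(K)$. The trace form shows that every element of $\rho(A)$ has coordinates in $k$ with respect to this basis. It follows that $B(A)=B(A')$ whenever $A\subset A'$ are two such subgroups. Moreover, an element $z\in\SL(K)$ which normalizes $B(A)$ lies in it. For, by the Skolem--Noether theorem, $z=\alpha b$ with $\alpha\in K$ and $b\in B(A)$, and $\alpha^2=(\det b)^{-1}\in k$.

\smallbreak
A family of representations of $G$ is {\it admissible} if the group of each component of $\partial M$ is constant. For a disc system $P$, let $\CC(P)$ be the class of admissible families in which all curves of $P$ are constant.

\begin{lem}
Let $P'$ be obtained from $P$ by an exchange which removes the curve $c$. Then $\CC(T_c^nP')\subset\CC(P)$ for all large $n$.
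\end{lem}

\begin{pf}
The system $T_c^nP'$ contains all curves of $P$ except $c$. If $c$ were not constant in some family of $\CC(T_c^nP')$, then (F2) would give an admissible action of the kind excluded by Theorem 2.
\end{pf}

\begin{lem}
Fix a family and let $c$ be a constant simple closed curve. Let $\gamma$ be a closed curve on $\Sigma$. If $T_c^n(\gamma)$ is constant for all large $n$, then $\gamma$ is constant.
\end{lem}

\begin{pf}
The curve $T_c^n(\gamma)$ is represented by a word $g_1c^{\epsilon_1n}\cdots g_sc^{\epsilon_sn}$, with fixed elements $g_i$ and fixed signs $\epsilon_i$. Its trace $u_n$ is therefore a $K$-linear function of $D^n$, where $D=\rho(c)^{\epsilon_1}\otimes\dots\otimes\rho(c)^{\epsilon_s}$. The eigenvalues of $D$ lie in $k^*$. So $u_n$ satisfies a linear recurrence with coefficients in $k$, whose first and last coefficients are non-zero. Running it backwards gives $u_0\in k$.
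\end{pf}

\begin{lem}
There is a disc system $P_*$ for which $\CC(P_*)$ is minimal under inclusion.
\end{lem}

\begin{pf}
Let $\mathcal O$ be the coordinate ring over $\mathbb Z$ of the scheme $\mathrm{Hom}(G,\SL)$, and let $t_\gamma\in\mathcal O$ be the trace of $\gamma$. A family defines a ring homomorphism $\mathcal O\otimes_{\mathbb Z}\mathcal O\to K\otimes_kK$. It kills $\delta_\gamma=t_\gamma\otimes1-1\otimes t_\gamma$ if and only if $\gamma$ is constant.

Consider a chain $\CC(Q_1)\supset\CC(Q_2)\supset\cdots$. Let $I_j$ be the ideal generated by the $\delta_\gamma$ with $\gamma\in Q_1\cup\dots\cup Q_j$. Then $\CC(Q_j)$ consists of the admissible families which kill $I_j$. The ring $\mathcal O\otimes\mathcal O$ is Noetherian, so the ideals $I_j$ stabilize, and so does the chain.
\end{pf}

\begin{defn}{\rm
A disc system $P$ is {\it good} if, in every family of $\CC(P)$, all disc curves are constant.}
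\end{defn}

\begin{thm}[Existence of good systems]
For every disc system $P$ there is a twisting $\psi$ such that $\psi(P)$ is good.
\end{thm}

\begin{pf}
We show first that $P_*$ is good. Fix $\rho\in\CC(P_*)$. We claim that, if $\CC(Q)=\CC(P_*)$ and $R$ is obtained from $Q$ by $d$ exchanges, then $\rho\in\CC(R)$.

This is clear for $d=0$. For $d>0$, let the first exchange remove $c$ and lead to $Q'$. By Lemma 2 and minimality, $\CC(T_c^nQ')=\CC(P_*)$ for all large $n$. The system $T_c^nR$ is obtained from $T_c^nQ'$ by $d-1$ exchanges. By induction its curves are constant in $\rho$ for all large $n$. Also $c\in Q$ is constant. By Lemma 3 the curves of $R$ are constant, which proves the claim. Every disc curve belongs to a disc system, so $P_*$ is good by Lemma 1.

Now suppose that $P$ is obtained from a good system $Q$ by $d>0$ exchanges, with $c$ and $Q'$ as above. For large $n$ the system $T_c^nQ'$ is good by Lemma 2, and $T_c^nP$ is obtained from it by $d-1$ exchanges. The theorem follows from Lemma 1 and induction on $d$.
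\end{pf}

\section{On families with constant disc curves}

The disc curves are only a small part of the group $N$, so we must still find out what their constancy implies. We compare adjacent copies of a cut surface through subsurfaces on which the representation is as irreducible as possible (compare \cite{GKM}).

Let $Z$ be a sphere with $s$ holes. A {\it standard sequence} is a sequence $y_1,\dots,y_s$ of based simple loops, one around each hole, disjoint away from the base point and with product $1$. The {\it Hurwitz move} $(x,y)\mapsto(y,y^{-1}xy)$ on adjacent terms, its inverse $(x,y)\mapsto(xyx^{-1},x)$ and cyclic permutations all preserve standard sequences. By such moves any chosen terms can be brought to the front without being changed. A {\it block} of consecutive terms generates the group of a subsurface, cut off by a simple curve through the base point.

Fix $\rho:\pi_1Z\to\SL(K)$ such that no $\rho(y_i)$ is $\pm1$. For a block or a subgroup $A$, let $\Lambda(A)$ be the set of lines fixed by all elements of $\rho(A)$. Each term fixes one or two lines.

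\begin{lem}
Let $A$ be a block of at least five terms with $\Lambda(A)\neq\emptyset$. After Hurwitz moves inside $A$, it splits into two blocks $A_1A_2$ with $\Lambda(A_1)=\Lambda(A_2)=\Lambda(A)$. Any given hole of $A$ can be placed in either one of them.
\end{lem}

\begin{pf}
If $\Lambda(A)$ has two elements, any splitting will do. Suppose that $\Lambda(A)=\{\ell\}$. There are two terms whose only common fixed line is $\ell$. Bring them to the front, so that $A=(x,y,z_1,z_2,z_3,\dots)$. If the $z_i$ have no common fixed line besides $\ell$, we are done. Otherwise they all fix a line $p\neq\ell$. One of $x,y$ moves $p$, and after a Hurwitz move we may assume that $y$ does. Two more moves give
\[
(x,\ yz_1y^{-1},\ z_2)\,(z_2^{-1}yz_2,\ z_3,\dots).
\]
Each of these blocks contains a term fixing exactly $\ell$ and $p$, and a term which moves $p$. So both are as required.

Finally, the two blocks can be interchanged at the cost of conjugating one of them by the product of the other. This does not change their fixed lines.
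\end{pf}

\begin{lem}
Let $s\geq8$, and let $m^+$, $m^-$ be two boundary components of $Z$. There is a simple curve which splits $Z$ into $Z_+\supset m^+$ and $Z_-\supset m^-$, with
\[
\Lambda(\pi_1Z_+)=\Lambda(\pi_1Z_-)=\Lambda(\pi_1Z).
\]
\end{lem}

\begin{pf}
The terms other than the one around $m^-$ form a block which generates $\pi_1Z$. If $\Lambda(\pi_1Z)\neq\emptyset$, apply Lemma 5 to this block and let $Z_+$ correspond to the part containing $m^+$.

Suppose that $\Lambda(\pi_1Z)=\emptyset$. Take the term around $m^+$ and, for each of its fixed lines, a term of the above block which moves it. Adding a term if necessary, we obtain a standard sequence $(x,y,z,A)$ with $\Lambda(x,y,z)=\emptyset$. Here $m^+$ is among the first three holes, and $m^-$ belongs to $A$. If $\Lambda(A)=\emptyset$, we are done.

Otherwise, each line of $\Lambda(A)$ is fixed by $xyz$, and so it is moved by at least two of $x,y,z$. There are at most two such lines, so one of the three terms moves all of them. Bring this term to the front, and rename the first three terms $x,y,z$. Then both $x$ and $yz$ move every line of $\Lambda(A)$. Split $A=A_1A_2$ by Lemma 5. Neither of the blocks $(y,z,A_1)$ and $(A_2,x)$ has a fixed line. By the last assertion of Lemma 5, we can place $m^-$ in the one that does not contain $m^+$.
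\end{pf}

\begin{thm}[Classification]
Let $\rho$ be a family of representations of $G$ in which all disc curves are constant. Then one of the following holds.
\begin{enumerate}
\item The family is constant.
\item $\rho(N)\subset\{\pm1\}$.
\item $\rho(G)$ preserves a set of one or two lines, and $\rho(N)$ fixes each of them with eigenvalues in $k$.
\end{enumerate}
\end{thm}

\begin{pf}
Regard $\rho$ as a representation of $\pi_1\Sigma$, and assume that (2) fails. Then every cut system contains a curve which is {\it non-central}, that is, whose image is not $\pm1$. By (F1), the planar surface $Z$ of any cut system has constant group. Choose a cut system $m_1,\dots,m_g$ for which the number of fixed lines of $\rho(\pi_1Z)$ is as small as possible.

We may assume that all $m_i$ are non-central. To see this, let $m_1$ be non-central and $m_j$ central. Take a pair of pants $Q\subset Z$ bounded by a copy of $m_1$, a copy of $m_j$ and a third curve $m'$. Replace $m_j$ by $m'$, which is non-central. The new planar surface contains $Z\setminus Q$, whose group has the same image as $\pi_1Z$ up to signs. So the number of fixed lines does not grow.

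Put $\Pi=\pi_1Z$ and $\Lambda=\Lambda(\Pi)$, and fix $i$. Since $2g\geq8$, Lemma 6 applies to the two copies $m^\pm$ of $m_i$. It gives a curve $d$ through the base point, and subsurfaces $Z_\pm$ with groups $\Pi_\pm\subset\Pi$. Let $b_i$ be a loop which runs in $Z_+$ to $m_i$ and returns in $Z_-$. Replacing $m_i$ by $d$ gives another cut system. Its planar surface is $W=Z_+\cup_{m_i}Z_-$, and
\[
\pi_1W=\langle\Pi_+,\ b_i\Pi_-b_i^{-1}\rangle .
\]
Note that $\Pi$ and $b_1,\dots,b_g$ generate $\pi_1\Sigma$.

Suppose that $\Lambda=\emptyset$. Then $\Pi$, $\Pi_\pm$ and $\pi_1W$ are constant and have irreducible images. By (F3),
\[
B(\Pi)=B(\Pi_+)=B(\pi_1W)=\rho(b_i)B(\Pi_-)\rho(b_i)^{-1}=\rho(b_i)B(\Pi)\rho(b_i)^{-1}.
\]
So $\rho(G)$ normalizes $B(\Pi)$, and by (F3) it lies in $B(\Pi)$. This gives (1).

Suppose that $\Lambda\neq\emptyset$. We have $\Lambda(\pi_1W)=\Lambda\cap\rho(b_i)\Lambda$. By the choice of the cut system, $\rho(b_i)\Lambda=\Lambda$. Thus $\rho(G)$ preserves $\Lambda$. The $m_i$ fix each line of $\Lambda$ with eigenvalues in $k$, and so do their conjugates. This gives (3).
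\end{pf}

\section{The main theorem and its consequences}

\begin{pf}[Proof of Theorem 1]
Let $L_0$ be the given link, and choose $\tau_i$, $H$, $P_0$ and $P_1$ as in Section 2. By Theorem 3, after applying a twisting to all of these data, we may assume that $P_1$ is good.

We return from $P_1$ to a twisted copy of $P_0$. For $i=1,\dots,t$ in turn, exchange $c_i$ for $T_{c_i}^{n_i}(r_i)$, with $n_i$ outside the finite set which Theorem 2 gives at that step. We arrive at $\varphi(P_0)$, where $\varphi=T_{c_1}^{n_1}\cdots T_{c_t}^{n_t}$. Reading the exchanges backwards, we obtain:
\begin{itemize}
\item[$(*)$] in every admissible action of $G$ in which the curves of $\varphi(P_0)$ are elliptic, the curves of $P_1$ are elliptic.
\end{itemize}
By (F2) it follows that $\varphi(P_0)$ is good.

Let $L=\varphi(L_0)$. This link is homotopic to $L_0$. It has tunnels $\varphi(\tau_i)$, with crossing curves $\varphi(c_i)=c_i$. The map $G\to\pi_1E$ is onto, and it takes each curve of $\varphi(P_0)$ to a meridian of $L$ or to the identity.

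\smallbreak
(a) We prove first the following statement.
\begin{itemize}
\item[(a$'$)] Let $\pi_1E$ act on a tree so that the groups of all components of $\partial E$ are elliptic and no meridian fixes an edge. Then $\pi_1E$ is elliptic.
\end{itemize}
In the universal cover of $E$, assign to each lift of a torus around $L$ the unique vertex fixed by its meridian. This assignment is equivariant. Suppose that two such lifts, with meridians $m$ and $m'$, are joined by a lifted tunnel. By $(*)$ the crossing curve is elliptic. So, by (\ref{cross}), $m$ and $m'$ have a common fixed vertex, and the two lifts are assigned the same vertex. The union of the tori and the tunnels carries all of $\pi_1E$, because $\Sigma$ lies in its regular neighbourhood. Its preimage is therefore connected. Hence only one vertex is assigned, and $\pi_1E$ fixes it.

Now let $F\subset E$ be an essential surface with no loop homotopic to a meridian. The tree dual to $F$ satisfies the hypotheses of (a$'$), so the splitting of $\pi_1E$ along $F$ is trivial. This means that $F$ separates and $\pi_1F$ maps isomorphically onto the group of one side. By \cite[Chapter 10]{He} and the Poincar\'e conjecture, that side is a ball or $F\times[0,1]$. This is a contradiction.

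\smallbreak
(b) Pulled back to $G$, the family belongs to $\CC(\varphi(P_0))$. So all disc curves are constant, and Theorem 4 applies. The meridians of $L$ lie in the image of $N$, so its three cases give the three alternatives.

\smallbreak
(c) Suppose that some $\gamma\in G$ is not constant. Then case (2) or case (3) of Theorem 4 holds. We construct an admissible action of $G$ in which $N$ acts trivially and $\gamma$ is not elliptic.

In case (2) take the action of (F2). In case (3) choose coordinates in which the invariant lines are coordinate lines, and let $\nu$ be the valuation of (F2). If there is one line, on which $G$ acts by a character $\chi$, let $G$ act on $\mathbb R$ by the translations $\nu\circ\chi$. If there are two lines, $G$ acts on the projective line by maps $z\mapsto\pm a^2z^{\pm1}$, and we let it act on $\mathbb R$ by $x\mapsto2\nu(a)\pm x$. Either way the constant elements fix integers, $N$ acts trivially and $\gamma$ is a non-trivial translation.

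So $\pi_1M=G/N$ acts on a tree with no fixed vertex and with elliptic boundary groups. By \cite[Proposition 2.3.1]{CS}, $M$ contains a closed essential surface. Hence $M$ is not small.
\end{pf}

\noindent In particular, all three statements apply to links in a handlebody. We spell out what they give for closed manifolds.

\begin{cor}
Let $M$ be closed, let $L$ be a link as in Theorem 1 with $r$ components, and let $k$ be any algebraically closed field. Prescribe the traces of the $r$ meridians.
\begin{enumerate}
\item The non-elementary representations $\pi_1E\to\SL(k)$ with these traces, for which some meridian is not sent to $\pm1$, have only finitely many characters.
\item If $M$ is irreducible and non-Haken, all representations with these traces have only finitely many characters. So the character variety has dimension at most $r$.
\end{enumerate}
\end{cor}

\begin{pf}
Being elementary is a Zariski closed condition, because unordered pairs of lines, not necessarily distinct, form a projective variety. So in both parts the representations form a locally closed subset of $\mathrm{Hom}(\pi_1E,\SL(k))$. Apply Theorem 1 to the generic point of each of its finitely many irreducible components.
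\end{pf}

\begin{rem}{\rm
The bound is sharp. Over $\mathbb C$, a component containing an irreducible character which is non-central on every boundary torus has dimension at least $r$, by Thurston's estimate \cite[Proposition 3.2.1]{CS}. Also, some hypothesis on $M$ is needed in (2), since all characters of $\pi_1M$ give characters of $\pi_1E$ with the same meridian traces.}
\end{rem}

\begin{cor}
Let $M$ be closed, irreducible and not Seifert fibred. Then every free homotopy class contains a hyperbolic knot with the properties of Theorem 1. Its complement contains no closed, embedded, orientable quasi-Fuchsian surface. If $M$ is non-Haken, its $\SL(\mathbb C)$-character variety is one-dimensional.
\end{cor}

\begin{pf}
Take the knot given by Theorem 1. Its meridian is not null-homotopic, since otherwise the loop theorem would produce a non-separating sphere in $M$. So $E$ is irreducible by (a).

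Suppose that a ball meets the knot in a single knotted arc, and replace this arc by a trivial one. The homotopy class does not change. The new group is a quotient of the old one, with the same meridian and peripheral subgroup, so (a$'$), (b) and (c) persist, and hence so does (a). Successive local knots give disjoint, non-parallel incompressible tori in the original exterior. So by Haken finiteness we arrive at a knot with no such ball.

Let $F$ be an essential torus in its exterior. By (a) and the annulus theorem \cite{CF}, $F$ compresses in $M$ along a disc meeting the knot once. The resulting sphere meets the knot twice and bounds a ball, in which the arc must be trivial. We recover $F$ by adding a tube along one of the two arcs of the knot. So $F$ is compressible or boundary parallel, a contradiction. The exterior is not Seifert fibred, because its filling $M$ is irreducible and not Seifert fibred. Thus the knot is hyperbolic by Thurston's theorem.

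A closed quasi-Fuchsian surface is essential and has no parabolic elements, so it is excluded by (a). The last assertion follows from Corollary 1 and Remark 1.
\end{pf}

\begin{rem}{\rm
The remaining obstacle to smallness consists of the closed surfaces which carry a meridian. Theorem 2 holds for all admissible actions on trees, including the actions dual to these surfaces. Lemma 4, however, uses the Noetherian property of a ring of functions, and we know of no counterpart to it for trees.}
\end{rem}

\end{document}
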